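\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{esint}
\usepackage{slashed}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathcal{X}^{1,2}_{1,4/3}(M,N)}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\D}{\slashed{D}}
\newcommand{\pd}{\slashed{\partial}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
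\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Regularity for the sigma model with gravitino]{An Elementary Proof of Regularity for the Nonlinear Sigma Model with Gravitino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jost, Keßler, Tolksdorf, Wu and Zhu that weak solutions of the two-dimensional nonlinear sigma model with gravitino are smooth, for every closed target. The main step is a bound for a holomorphic frame, obtained from the reflection in the tangent space of the target and one integration in polar coordinates. No Coulomb gauge, no Hardy, Lorentz or Morrey space and no decay iteration is needed.
\end{abstract}

\maketitle

\section{Introduction}

Two-dimensional sigma models lead to conformally invariant variational problems, whose equations lie just beyond the reach of linear elliptic theory. For the basic example, harmonic maps, the smoothness of weak solutions is a theorem of Hélein~\cite{Helein}. Coupling the map to a spinor gives the Dirac-harmonic maps of Chen--Jost--Li--Wang~\cite{CJLW}. Their regularity was studied in~\cite{Zhu, WangXu}, and with an additional curvature term in~\cite{Branding}. Jost--Keßler--Tolksdorf--Wu--Zhu~\cite{JKTWZ} treated the model that also contains a gravitino. The purpose of this paper is to prove their regularity theorem by simpler means.

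Let $(M,g)$ be a closed oriented surface with a spin structure and spinor bundle $S$, let $N$ be a closed Riemannian manifold, and let the gravitino $\chi$ be a section of $S\otimes TM$. The space $\X$ consists of the pairs of a map $\phi\in W^{1,2}(M,N)$ and a $W^{1,4/3}$ section $\psi$ of $S\otimes\phi^*TN$. In notation recalled below, the action of such a pair is
\begin{equation}\label{action}
\begin{split}
\A(\phi,\psi;g,\chi)=\int_M\Big(&|\dd\phi|^2+\la\psi,\D\psi\ra-4\la(\mathds{1}\otimes\phi_*)(Q\chi),\psi\ra\\
&-|Q\chi|^2|\psi|^2-\tfrac16\mathrm{R}^N(\psi)\Big)\dd vol_g .
\end{split}
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{JKTWZ}}]\label{main}
Let $g$ and $\chi$ be smooth. Then every critical point $(\phi,\psi)\in\X$ of $\A(\cdot,\cdot\,;g,\chi)$ is smooth.
\end{thm}

The proof in~\cite{JKTWZ} first improves the integrability of $\psi$, following Wang~\cite{Wang}, by a decay iteration in Morrey spaces and Adams' potential estimates. It then writes the equation for $\phi$ with an antisymmetric potential and invokes Rivière's theory~\cite{Riviere, SharpTopping}.

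The second half is the deep one, and it is already needed for harmonic maps. Several shorter routes through it are known. Schikorra~\cite{Schikorra} obtains the Coulomb gauge by minimization, after which Hardy--BMO duality and a growth estimate are still required. The arguments of Chang--Wang--Yang~\cite{CWY} and Di Fratta~\cite{DiFratta} need no gauge when the target is a sphere. The latter also covers potentials with divergence in $L^q$, $q>1$, but this condition is not available a priori for a general target. For general targets, the shortest proof we know is that of Sharp~\cite{Sharp}, and it is the closest to ours. Developing an idea of Hélein, he constructs a bounded frame in which $\p\phi$ is holomorphic. The construction uses a Hodge decomposition, a Coulomb gauge, Wente estimates in the Lorentz space $L^{2,1}$, and a second change of frame for the resulting $L^{2,1}$ connection.

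We keep the holomorphic frame and dispense with this construction. A Neumann series in $L^4$ gives a frame $G$ at once, and the only issue is to bound it. Let $\sigma$ be the reflection in the tangent space of $N$. Our observation is that the pair $W=(G,\sigma G)$ satisfies
\[
\la\db W,W\ra=0
\]
pointwise, and that this identity bounds $W$ after one integration in polar coordinates. We have not found this argument in the literature, but its ingredients have known sources. The connection is Rivière's. Its expression through $\sigma$, and the fact that $\sigma$ is parallel, appear in Appolloni--Sharp~\cite[Section~2]{AS}, where they are combined with a Coulomb gauge and Hardy--BMO duality. The polar integration is modelled on the proof by Brezis--Coron~\cite{BC} of Wente's inequality~\cite{Wente}. For the spinor we use the familiar device of an operator that contracts in two Lebesgue spaces at once, see for instance~\cite{ChenLi}.

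Apart from basic facts on Sobolev spaces, the only estimates we quote are the Hardy--Littlewood--Sobolev inequality and interior regularity for $\db$ and $\Delta$. In particular, no regularity theorem for harmonic maps is assumed, and Hélein's theorem is reproved along the way.

The paper is organized as follows. Sections~\ref{sec:prelim} and~\ref{sec:action} fix the setting, and Section~\ref{sec:EL} derives the Euler--Lagrange equations. Section~\ref{sec:reg} deduces Theorem~\ref{main} from a pointwise gradient estimate, which is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{}
As in~\cite{JKTWZ}, $S$ is the real spinor bundle of rank four, with its metric and spin connection. Clifford multiplication by tangent vectors is skew-symmetric and satisfies $X\cdot X\cdot s=-|X|^2s$. We write $e_1,e_2$ for a local oriented orthonormal frame and sum over repeated indices. The Dirac operator $\pd=e_\al\cdot\na_{e_\al}$ is symmetric on smooth sections. By density and the embedding $W^{1,4/3}\subset L^4$, it is also symmetric on $W^{1,4/3}$ sections. For $\chi=\chi^\al\otimes e_\al$ one sets
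\[
Q\chi=\kappa^\al\otimes e_\al,\qquad \kappa^\al=-\tfrac12\, e_\beta\cdot e_\al\cdot\chi^\beta .
\]
Only the smoothness of $Q\chi$ will matter.

\subsection{}
Embed $N$ isometrically in some $\R^K$. Let $\Pi$ be the nearest point projection onto $N$, defined near $N$. For $y\in N$, the matrix $P(y)=D\Pi(y)$ is the orthogonal projection onto $T_yN$. The second fundamental form
\begin{equation}\label{sff}
A(X,Y)=(D_XP)Y,\qquad X,Y\in T_yN,
\end{equation}
is symmetric and takes values normal to $N$. On $S\otimes\R^K$ we let $P$ and $A$ act through the second factor.

An element of $\X$ is now a map $\phi\in W^{1,2}(M,\R^K)$ with values in $N$ almost everywhere, together with a section $\psi\in W^{1,4/3}(S\otimes\R^K)\subset L^4$ such that $P(\phi)\psi=\psi$. The twisted Dirac operator is $\D\psi=P(\phi)\pd\psi$. The derivatives $\phi_\al=\dd\phi(e_\al)$ are tangent to $N$, since $\phi=\Pi(\phi)$.

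\subsection{}\label{linear}
On $\CC$ we write $z=x^1+ix^2$, $\p=\frac12(\p_1-i\p_2)$, $\db=\frac12(\p_1+i\p_2)$ and $B_r=\{|z|<r\}$. The Cauchy transform and the Riesz potential are
\[
Th=\frac1{\pi z}*h,\qquad Ih=\frac1{\pi|z|}*h,
\]
so that $|Th|\le I|h|$. We use three classical facts, see~\cite[Chapter~4]{AIM}, \cite[Chapter~V]{Stein} and~\cite{GT}.

First, $1/(\pi z)$ is a fundamental solution of $\db$. Thus $\db Th=h$ for compactly supported $h\in L^1$, and
\begin{equation}\label{cauchy}
|h|\le I|\db h|\quad\text{a.e.,\quad if $h$ has compact support and $h,\db h\in L^1$.}
\end{equation}

Second, for $2<p<\infty$ and $\frac1q=\frac12+\frac1p$, the Hardy--Littlewood--Sobolev and Hölder inequalities give
\begin{equation}\label{HLS}
\|Ih\|_{L^p}\le C_p\|h\|_{L^q},\qquad \|I(ah)\|_{L^p}\le C_p\|a\|_{L^2}\|h\|_{L^p}.
\end{equation}

Third, we have interior regularity. Let $1<p<\infty$ and $k\ge0$. If $\db h$ lies locally in $L^p$ or $C^{k,1/2}$, then $h$ lies locally in $W^{1,p}$ or $C^{k+1,1/2}$, respectively. The same holds for $\Delta=4\db\p$ with a gain of two derivatives.

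\section{The Action Functional}\label{sec:action}

Regard the curvature tensor of $N$ at $y$ as a tensor $R_{abcd}(y)$ on $\R^K$ that vanishes when any argument is normal, and extend it smoothly to all $y\in\R^K$. The curvature term in~\eqref{action} is $\mathrm{R}^N(\psi)=R_{abcd}(\phi)\la\psi^a,\psi^c\ra\la\psi^b,\psi^d\ra$. Since $\psi$ is tangent to $N$,
\[
\A=\int_M\Big(|\dd\phi|^2+\la\psi,\pd\psi\ra-4\la\kappa^\al\otimes\phi_\al,\psi\ra-U(x,\phi,\psi)\Big)\dd vol_g,
\]
where $U=|Q\chi|^2|\psi|^2+\frac16\mathrm{R}^N(\psi)$ is a smooth function of its arguments. Along $(\phi,\psi)$, its gradient $U_\psi$ in the last variable is tangent to $N$, and
\[
|U_\psi|\le C(1+|\psi|^3),\qquad |U_\phi|\le C|\psi|^4 .
\]

For smooth $\zeta\in\Gamma(S\otimes\R^K)$, smooth $\xi\colon M\to\R^K$ and small $t$, consider the variations
\begin{equation}\label{variations}
\big(\phi,\ \psi+tP(\phi)\zeta\big)\qquad\text{and}\qquad\big(\phi_t,\ P(\phi_t)\psi\big),\quad\phi_t=\Pi(\phi+t\xi).
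\end{equation}
They stay in $\X$ because $|\dd\phi||\psi|\in L^{4/3}$. Along them, the $t$-derivative of the integrand is bounded by $C(1+|\dd\phi|^2+|\psi|^4+|\na\psi|^{4/3})$, so we may differentiate under the integral. At a critical point both first variations vanish.

\section{Euler--Lagrange Equations}\label{sec:EL}

\subsection{}
The first variation in~\eqref{variations} gives $P(\phi)\pd\psi=2\kappa^\al\otimes\phi_\al+\frac12U_\psi$. Applying $\pd$ to $\psi=P(\phi)\psi$ and using~\eqref{sff}, we obtain
\begin{equation}\label{ELpsi}
\pd\psi=A(\phi_\al,e_\al\cdot\psi)+2\kappa^\al\otimes\phi_\al+\tfrac12U_\psi .
\end{equation}

The second has velocity $(X,A(X,\psi))$ at $t=0$, where $X=P(\phi)\xi\in W^{1,2}\cap L^\infty$. As $A(X,\psi)$ is normal, it is orthogonal to $U_\psi$ and to $\kappa^\al\otimes\phi_\al$. Introduce the $\R^K$-valued vector field $V=\la\kappa^\al,\psi\ra_S\,e_\al\in W^{1,4/3}$. After an integration by parts in the gravitino term,
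\[
0=\int_M\Big(2\la\dd\phi,\dd X\ra+2\la A(\phi_\al,e_\al\cdot\psi),A(X,\psi)\ra+\la4\diverg V-U_\phi,X\ra\Big)\dd vol_g .
\]
By~\eqref{sff}, $\la\dd\phi,\dd X\ra=\la\dd\phi,\dd\xi\ra+\la A(\phi_\al,\phi_\al),\xi\ra$. Hence, in the sense of distributions,
\begin{equation}\label{ELphi}
\Delta_g\phi=A(\phi_\al,\phi_\al)+\tau,
\end{equation}
where $\tau$ is the tangent field defined by
\[
\la\tau,Y\ra=\la A(\phi_\al,e_\al\cdot\psi),A(Y,\psi)\ra+\la2\diverg V-\tfrac12U_\phi,Y\ra,\qquad Y\in T_\phi N .
\]
By the Gauss equation, \eqref{ELpsi} and~\eqref{ELphi} are the system of~\cite[Theorem~1.1]{JKTWZ} written in $\R^K$. From now on we use only these equations, so the proof applies to all their distributional solutions in $\X$.

\subsection{}
Take isothermal coordinates, $g=e^{2\lambda}|\dd z|^2$, near the closure of a disc $B$. Trivialize $S$ by a lift of the frame $e_\al=e^{-\lambda}\p_\al$, so that $e_\al$ acts by a constant matrix $\gamma_\al$. The orthogonal matrix $J=\gamma_1^{-1}\gamma_2$ satisfies $J^2=-\Id$, and we use it as multiplication by $i$ on the fibre. Up to a smooth term of order zero, $\pd$ then equals
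\[
e^{-\lambda}\gamma_1(\p_1+J\p_2)=2e^{-\lambda}\gamma_1\db .
\]
So $\psi$ becomes a function $B\to\CC^{2K}$, and the equations read
\begin{equation}\label{system}
\begin{aligned}
\db\psi&=E(z,\phi,\na\phi,\psi),\\
\Delta\phi&=A(\p_\al\phi,\p_\al\phi)+F(z,\phi,\na\phi,\psi,\na\psi).
\end{aligned}
\end{equation}
Here $E$ and $F$ are smooth functions of their arguments, and
\begin{equation}\label{growth}
\begin{aligned}
|E|&\le C(1+|\na\phi|+|\psi|^2)(1+|\psi|),\\
|F|&\le C(1+|\psi|^4+|\psi|^2|\na\phi|+|\na\psi|).
\end{aligned}
\end{equation}
No other property of $E$ or $F$ will be used.

\section{Regularity of weak solutions}\label{sec:reg}

Let $\phi\in W^{1,2}(B,N)$ and $\psi\in W^{1,4/3}(B,\CC^{2K})$ solve~\eqref{system}. We show that $\psi$, and then $\na\phi$, is locally integrable to every power.

\subsection{}
We begin with the spinor.

\begin{lemma}\label{spinor}
Let $\psi\in L^4(B,\CC^m)$ satisfy $|\db\psi|\le a(1+|\psi|)$ with $a\in L^2(B)$. Then $\psi\in L^p_\loc(B)$ for all $p<\infty$.
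\end{lemma}

\begin{proof}
Fix $p>4$. By~\eqref{HLS}, each point of $B$ lies in a disc $B'\subset B$ so small that the operator $Lh=I(\mathds{1}_{B'}ah)$ has norm at most $\frac12$ on both $L^4(\CC)$ and $L^p(\CC)$. Let $\eta\in C_c^\infty(B')$ and $h=|\eta\psi|$. By~\eqref{cauchy} and~\eqref{HLS},
\[
h\le Lh+b,\qquad b=I\big(a|\eta|+|\db\eta||\psi|\big)\in L^p(\CC).
\]
Since $L$ preserves order, $h\le L^nh+\sum_{k<n}L^kb$ for every $n$. The first term tends to zero in $L^4$, and the series converges in $L^p$. Hence $h\le\sum_{k\ge0}L^kb\in L^p$.
\end{proof}

By~\eqref{growth}, the lemma applies with $a=C(1+|\na\phi|+|\psi|^2)$. Consequently $E\in L^q_\loc$ for all $1<q<2$, so that $\psi\in W^{1,q}_\loc$. Using~\eqref{growth} again,
\begin{equation}\label{Fq}
F\in L^q_\loc(B)\qquad\text{for all }1<q<2 .
\end{equation}

\subsection{}
The next lemma says that, at small energy, the quadratic term in the equation for $\phi$ can be ignored when estimating the gradient. Its proof is given in Section~\ref{sec:proof}.

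\begin{lemma}\label{map}
There are $\varepsilon,C>0$, depending only on $N\subset\R^K$, with the following property. Let $\phi\in W^{1,2}(B_4,N)$ satisfy $\|\na\phi\|_{L^2(B_4)}<\varepsilon$ and
\[
\Delta\phi=A(\p_\al\phi,\p_\al\phi)+f
\]
in the sense of distributions, with $f\in L^1(B_4)$. Then
\[
|\na\phi|\le C\,I\big(\mathds{1}_{B_4}|f|\big)+C\|\na\phi\|_{L^1(B_4)}\qquad\text{a.e. in }B_1 .
\]
\end{lemma}

Each point of $B$ is the centre of a disc $B'\Subset B$ with $\|\na\phi\|_{L^2(B')}<\varepsilon$. Rescaling $B'$ to $B_4$ preserves this norm and the form of the equation. Thus Lemma~\ref{map}, \eqref{Fq} and~\eqref{HLS} give $\na\phi\in L^p_\loc(B)$ for all $p<\infty$.

\subsection{}
The rest is linear theory, with all spaces understood locally. The first equation in~\eqref{system} now gives $\psi\in W^{1,p}$, and then the second gives $\phi\in W^{2,p}$, for all $p<\infty$. In particular,
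\[
\phi\in C^{k+1,1/2},\qquad\psi\in C^{k,1/2}
\]
holds for $k=0$. If it holds for some $k$, then $E\in C^{k,1/2}$, so $\psi\in C^{k+1,1/2}$. It follows that $\Delta\phi\in C^{k,1/2}$, so $\phi\in C^{k+2,1/2}$. By induction, $\phi$ and $\psi$ are smooth. This proves Theorem~\ref{main}. \qed

\section{Proof of Lemma~\ref{map}}\label{sec:proof}

Complex vectors and matrices carry the Hermitian product $\la a,b\ra=\sum a_k\overline{b_k}$, summed over all entries. The symbol ${}^\tp$ denotes transposition without conjugation. We fix $\eta\in C_c^\infty(B_3)$ with $0\le\eta\le1$ and $\eta=1$ on $B_2$. Constants $C$ depend only on $N\subset\R^K$.

To a map $u\in W^{1,2}(B_3,N)$ we attach the matrix fields
\[
\sigma=2P(u)-\Id,\qquad\omega=\tfrac12(\db\sigma)\sigma .
\]
Then $|\omega|\le C|\na u|$, and we extend $\omega$ by zero to $\CC$. The reflection $\sigma$ is real, symmetric and orthogonal. Differentiating $\sigma^2=\Id$ gives
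\begin{equation}\label{algebra}
\omega^\tp=-\omega,\qquad\sigma\omega=-\omega\sigma,\qquad\db\sigma=2\omega\sigma .
\end{equation}

\medskip
\noindent\textbf{Step 1:} \emph{Every $w\in C_c^\infty(\CC,\CC^m)$ satisfies, at every point,}
\begin{equation}\label{polar}
|w|^2\le\frac4\pi\|\db w\|_{L^2}^2+2I\big(|\la\db w,w\ra|\big).
\end{equation}

By translation it suffices to consider the origin. In polar coordinates, $\frac2z\db=\frac1r\big(\p_r+\frac ir\p_\theta\big)$. Since $\re\la\p_rw,w\ra=\frac12\p_r|w|^2$, we get
\[
\re\int_\CC\frac{2\la\db w,w\ra}{z}\dd x=-\pi|w(0)|^2+\int_0^\infty\!\!\int_0^{2\pi}\re\la i\p_\theta w,w\ra\dd\theta\,\frac{\dd r}r .
\]
The inner integral does not change if we subtract from the second factor its mean over the circle. By the Cauchy--Schwarz and Wirtinger inequalities, it is therefore at most $\int_0^{2\pi}|\p_\theta w|^2\dd\theta$. So the double integral is at most $\|\na w\|_{L^2}^2$, which equals $4\|\db w\|_{L^2}^2$ by integration by parts. This proves~\eqref{polar}.

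\medskip
\noindent\textbf{Step 2:} \emph{Let $\varepsilon$ be small enough. For every smooth $u\colon\overline{B_3}\to N$ with $\|\na u\|_{L^2(B_3)}<\varepsilon$, there is a smooth $G\colon B_3\to\CC^{K\times K}$ with}
\begin{equation}\label{frame}
\db G=\omega G,\qquad G^\tp G=\Id,\qquad|\eta G|\le C .
\end{equation}

By~\eqref{HLS}, for small $\varepsilon$ the operator $H\mapsto T(\omega H)$ has norm at most $\frac12$ on $L^4(\CC,\CC^{K\times K})$, and $\|T\omega\|_{L^4}\le1$. Hence $H=T(\omega H)+T\omega$ has a solution with $\|H\|_{L^4}\le2$. The field $G=\Id+H=\Id+T(\omega G)$ satisfies
\[
\db G=\omega G\ \text{ on }\CC,\qquad\|G\|_{L^4(B_3)}\le C .
\]
As $\omega$ is bounded, compactly supported and smooth in $B_3$, we have $G\in W^{1,4}_\loc(\CC)\cap C^\infty(B_3)$ and $G\to\Id$ at infinity. Moreover $\db(G^\tp G)=G^\tp(\omega^\tp+\omega)G=0$ on $\CC$, so $G^\tp G=\Id$ by Liouville's theorem.

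It remains to bound $G$, and here the reflection enters. By~\eqref{algebra}, on $B_3$,
\begin{gather*}
\db(\sigma G)=2\omega\sigma G+\sigma\omega G=\omega\sigma G,\\
\la\omega\sigma G,\sigma G\ra=-\la\sigma\omega G,\sigma G\ra=-\la\omega G,G\ra .
\end{gather*}
The $K\times2K$ matrix $W=(G,\sigma G)$ therefore satisfies
\[
\db W=\omega W,\qquad\la\db W,W\ra=0,\qquad|W|^2=2|G|^2 .
\]
For $w=\eta W\in C_c^\infty(B_3)$ it follows that
\[
|\db w|\le|\omega||w|+C|G|,\qquad|\la\db w,w\ra|\le C|G||w|\qquad\text{on }B_3 .
\]
Let $\mu=\max|w|$, which is finite. Hölder's inequality gives $I(\mathds{1}_{B_3}|G|)\le C\|G\|_{L^4(B_3)}\le C$ on $B_3$. So~\eqref{polar} yields
\[
\mu^2\le C\varepsilon^2\mu^2+C+C\mu .
\]
We fix $\varepsilon$ so that also $C\varepsilon^2\le\frac12$. Then $\mu\le C$, which proves~\eqref{frame}.

\medskip
\noindent\textbf{Step 3:} \emph{The gradient estimate.}

Now let $\sigma$ and $\omega$ belong to the given map $\phi$, and put $v=\p\phi$, so that $|\na\phi|=2|v|$ and $\sigma v=v$. Extend $A$ complex bilinearly. By~\eqref{sff} and the symmetry of $A$,
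\[
\omega v=\big(\db(P(\phi))\big)v=A(\db\phi,\p\phi)=\tfrac14A(\p_\al\phi,\p_\al\phi).
\]
The equation for $\phi$ thus becomes
\begin{equation}\label{dbarv}
\db v=\omega v+\tfrac14f\qquad\text{on }B_3 .
\end{equation}

We approximate $\phi$ as in Schoen--Uhlenbeck~\cite{SU}. Let $\phi_j$ be the mollification of $\phi$ at scale $1/j$. By Poincaré's inequality,
\[
\dist(\phi_j(z),N)\le\fint_{z+B_{1/j}}|\phi_j(z)-\phi(x)|\dd x\le C\|\na\phi\|_{L^2(z+B_{1/j})},
\]
and the right side tends to zero uniformly for $z\in\overline{B_3}$. For large $j$, the maps $u_j=\Pi(\phi_j)\colon\overline{B_3}\to N$ are therefore defined and smooth. By the chain rule and dominated convergence, $u_j\to\phi$ in $W^{1,2}(B_3)$, and the associated fields $\omega_j$ converge to $\omega$ in $L^2$. In particular Step~2 applies to $u_j$ for large $j$ and gives frames $G_j$.

Since $G_j$ is smooth and $\db G_j^\tp=-G_j^\tp\omega_j$, equation~\eqref{dbarv} gives
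\[
\db\big(\eta^2G_j^\tp v\big)=\eta G_j^\tp\Big(\eta(\omega-\omega_j)v+\tfrac14\eta f+2(\db\eta)v\Big).
\]
On $B_1$ we have $v=G_j(\eta^2G_j^\tp v)$. Hence~\eqref{cauchy} and~\eqref{frame} imply
\[
|v|\le C\,I\big(\eta|\omega-\omega_j||v|\big)+C\,I\big(\eta|f|\big)+C\,I\big(|\db\eta||v|\big)\qquad\text{a.e. in }B_1,
\]
with $C$ independent of $j$. By Fubini's theorem, the $L^1(B_1)$ norm of the first term on the right is at most $C\|\omega-\omega_j\|_{L^2}\|v\|_{L^2}$. So this term tends to zero almost everywhere along a subsequence. The last term is at most $C\|v\|_{L^1(B_3)}$ on $B_1$, because $\db\eta$ vanishes on $B_2$. This proves Lemma~\ref{map}. \qed

\begin{rmk}
Antisymmetry of $\omega$ alone would not give a bounded holomorphic frame, as the example in~\cite[Section~4]{Sharp} shows. Our argument uses the reflection $\sigma$, and it does not reprove Rivière's theorem for arbitrary antisymmetric potentials. Theorem~\ref{main} does not need that generality: by~\eqref{Fq}, every term containing the spinor or the gravitino can be placed in $f$.
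\end{rmk}

\end{document}
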